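# Discrete and Continuous Multilinear Equations: from Singularities to Linearization

Claude

*Autonomous unpublished manuscript*

**Abstract**

A projective system of order $N$ can be reduced to a single equation, which is a multilinear mapping in the discrete case and a continuous limit of such mappings in the continuous case. We solve the inverse problem at every order, by determining which multilinear equations are projective and constructing their linearization. A multilinear differential equation containing the square of $w^{(N-1)}$ is shown to be projective if and only if two explicit conditions hold. For $N\ge7$ these conditions are equivalent to the Painlevé property, and the bound 7 is sharp. In the discrete case we show that confinement in one step, for a singularity which involves all the intermediate variables and does not at once reproduce itself, forces the mapping to be projective. Criteria free of any genericity assumption are given in both settings. We also obtain all the continuous limits of multilinear mappings in closed form.

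## 1. Introduction

Whether integrability can be read off from singularities is well understood only at low orders. Painlevé [1] and Gambier [2] classified the second-order equations without movable critical points, Chazy [3] began the work at order three, and Cosgrove [4] treated the polynomial equations of order four. Results valid at all orders are rare. The closest to ours is due to Sobolevsky [5] and concerns equations in which $w^{(N)}$ is a quadratic polynomial in the lower derivatives: for $N\ge6$, those whose movable singularities are poles are linearizable.

For mappings, singularity confinement [6] plays the part of the Painlevé test. Applied to the three-point mapping which is linear in each of its variables, it isolates a case that comes from a $3\times3$ linear system [7,8]. Birational mappings of the plane have since been classified by their degree growth [9], but no such classification is available at higher orders [10].

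Projective systems, obtained by taking ratios of the components of a linear system, exist at every order in both settings [11,12]. They include the Riccati chain [13]. Lafortune, Grammaticos and Ramani [14] showed that they can always be written for a single variable. In the continuous case they found the form

$$w^{(N)}=\frac{N}{N-1}\,\frac{(w^{(N-1)})^2}{w^{(N-2)}+R}+Pw^{(N-1)}+Q, \tag{1.1}$$

and checked, up to $N=5$, that $P$ and $Q$ obey the restrictions of Painlevé [15]. In the discrete case they found a multilinear mapping, i.e. one of degree one in each of $N+1$ consecutive variables, and showed that it confines in one step. They also computed the dominant terms of the continuous limits of multilinear mappings for $N\le5$. These properties are necessary for an equation to be projective. They do not tell which multilinear equations are projective, nor whether other continuous limits have the Painlevé property.

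In this paper we address these two questions. We call a differential equation multilinear if it is a continuous limit of multilinear mappings; an intrinsic definition is given in Section 2. Our main results are the following.

a) A multilinear differential equation containing $(w^{(N-1)})^2$, as the generic one does, is projective if and only if it satisfies the two conditions (3.4).

b) For $N\ge7$ such an equation has the Painlevé property if and only if it is projective. This is false for each $N$ from 2 to 6.

c) A multilinear mapping of any order is projective as soon as one singularity, involving all the intermediate variables, satisfies the confinement conditions (5.2).

On the way we prove Painlevé's restrictions on (1.1) for all $N$, and we give tests of projectivity which also cover the degenerate equations excluded from a) and c). Throughout, $N\ge2$.

## 2. Continuous Projective Systems

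The coefficients of our equations belong to the field $\mathbb K$ of meromorphic functions on a domain of the $z$-plane, which we shrink to a disc when convenient. An equation of order $N$ is *projective* if its general solution is $w=u_1/u_{N+1}$, where

$$u'=C(z)u \tag{2.1}$$

and $C$ is an $(N+1)\times(N+1)$ matrix. If $a$ and $b$ are the first and last rows of a fundamental matrix, then $w=ac/bc$ with $c$ a constant column. (For $N=2$ such equations go back to Vessiot [16].) The row $l=a-wb$ and all its derivatives annihilate $c$. The equation for $w$ is therefore

$$F\equiv\det(l,l',\dots,l^{(N)})=0. \tag{2.2}$$

A variation of $c$ changes $w$ by $l\,\delta c/bc$. Since $w,\dots,w^{(N-1)}$ are independent functions of $c$, the rows $l,\dots,l^{(N-1)}$ are independent. For any row $e$ we thus have, on the general solution,

$$[e]\equiv\det(l,\dots,l^{(N-1)},e)=\lambda\,ec, \tag{2.3}$$

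where $\lambda\ne0$ does not depend on $e$. In particular the coefficient $-[b]$ of $w^{(N)}$ in (2.2) is not zero.

Let $\mathcal M_k$ be the space of differential polynomials $P(w)$ such that $P^*=w^kP(1/w)$ is again a polynomial. It is equivalent to ask that

$$\hat P(p,q)=q^kP(p/q)=p^kP^*(q/p)$$

be a differential polynomial in $p$ and $q$. We call an equation $F=0$ of order $N$ *multilinear* if $F\in\mathcal M_{N+1}$. Section 6 shows that these are exactly the continuous limits of multilinear mappings. Equation (2.2) is multilinear, because $\hat F$ is the Wronskian of $qa-pb$. In the same way $[e]\in\mathcal M_N$.

Put $w_i=w^{(i)}/i!$ and $\partial_i=\partial/\partial w_i$. We will show that every $P\in\mathcal M_k$ has degree at most $k$ and satisfies

$$\sum_{i_1+\dots+i_d=m}\partial_{i_1}\cdots\partial_{i_d}P=0\qquad\text{for } m>k-d, \tag{2.4}$$

$$\partial_{i_1}\cdots\partial_{i_d}P=0\qquad\text{for } i_1+\dots+i_d>d(k-d). \tag{2.5}$$

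The $\hat P$ are known as differentially homogeneous polynomials, and their study by polarization belongs to that theory [17,18,19]. We include the short argument.

Fix $z$ and let $v(t)=(p(z+t),q(z+t))$. For any scalar series $h(t)$ we have $\hat P(hv)=h(0)^k\hat P(v)$. Hence $\hat P$ is homogeneous of degree $k$, and

$$\hat P(v)=\Phi\big(v(t_1)\otimes\dots\otimes v(t_k)\big) \tag{2.6}$$

for a symmetric linear form $\Phi$. Take $h=1+\epsilon t$. For each elementary symmetric function $E$ of $t_1,\dots,t_k$, the symmetric form $\Phi(E\,\cdot)$ then vanishes on all the tensors in (2.6), and so is zero. Thus $\Phi$ annihilates all multiples of the ideal generated by these functions. Modulo this ideal,

$$\prod_{i\le d}(1-\epsilon t_i)^{-1}\equiv\prod_{i>d}(1-\epsilon t_i).$$

The ideal therefore contains the complete symmetric functions of $t_1,\dots,t_d$ of degree $m>k-d$. By the Jacobi–Trudi formula [20] it contains every Schur function $s_\sigma(t_1,\dots,t_d)$ with $\sigma_1>k-d$, and so every homogeneous symmetric polynomial in $t_1,\dots,t_d$ of degree above $d(k-d)$. Up to a constant, $\partial_{i_1}\cdots\partial_{i_d}P$ is obtained from (2.6), with $v=(w,1)$, by replacing the first $d$ factors by $(t_1^{i_1},0),\dots,(t_d^{i_d},0)$. The resulting monomial in $t_1,\dots,t_d$ may be symmetrized, and (2.4) and (2.5) follow.

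We apply this to $F\in\mathcal M_{N+1}$, considered as a polynomial in $w_N,w_{N-1},w_{N-2}$. By (2.5), it contains neither $w_N^2$ nor $w_Nw_{N-1}$, and its only possible monomial of degree above two is $w_{N-2}^3$. By (2.4), $2\partial_N\partial_{N-2}F+\partial_{N-1}^2F=0$. Hence

$$F=Sw^{(N)}-\kappa s\,(w^{(N-1)})^2+F_1w^{(N-1)}+F_3,\qquad \kappa=\frac N{N-1}. \tag{2.7}$$

Here $S$, $F_1$ and $F_3$ have order at most $N-2$, their degrees in $w^{(N-2)}$ are at most 1, 1 and 3, and $s=\partial S/\partial w^{(N-2)}$. These are the restrictions checked in [14] up to order 5. They hold at all orders, and for all multilinear equations.

Two more facts will be needed. First, $S\in\mathcal M_{N-1}$, since $-w^{N-1}S(1/w)$ is the coefficient of $w^{(N)}$ in $F^*$. Second, let $\nu(P)$ be the least $k$ for which $w^kP(1/w)$ is a polynomial. It is additive under products and positive unless $P\in\mathbb K$, and by (2.5) the order of $P$ is less than $\nu(P)$. So *an element of $\mathcal M_k$ of order $k-1$ is irreducible, and has $\nu=k$.* In particular a multilinear equation which is projective coincides with (2.2), up to a factor depending on $z$ only.

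We now recover the linear system from the equation. For a multilinear equation we define

$$\nabla=\frac d{dz}-\mu,\qquad \mu=\frac1{(N+1)S}\Big(NS'-\frac{\partial F}{\partial w^{(N-1)}}\Big), \tag{2.8}$$

where $w^{(N)}$ is eliminated by means of $F=0$. If $P$ is a polynomial of order less than $N$, so is $S\nabla P$. Multiplying $F$ by a function of $z$ only adds a function of $z$ to $\mu$.

In the case of (2.2), put $G=\det(l,\dots,l^{(N-2)},l^{(N)},b)$. Then

$$S=-[b],\qquad S'=-G-[b'],\qquad \partial F/\partial w^{(N-1)}=G-N[b'],$$

so that $\mu=G/[b]$. Differentiating (2.3) with $e=b$ shows that this is $\lambda'/\lambda$. Thus $\nabla[e]=[e']$, and

$$\nabla^jS=-[b^{(j)}],\qquad \nabla^j(wS)=-[a^{(j)}]. \tag{2.9}$$

Conversely, suppose that a $\mathbb K$-space with basis $P_1=wS,P_2,\dots,P_d=S$ is stable under $\nabla$, say $\nabla P_i=\sum_jC_{ij}P_j$. Along any solution define $\lambda$ by $\lambda'=\mu\lambda$. Then

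$$u_i=P_i/\lambda\quad\text{satisfy}\quad u'=Cu,\qquad w=u_1/u_d. \tag{2.10}$$

As $w$ depends on $N$ constants we have $d\ge N+1$, and the equation is projective if $d=N+1$.

This gives a first criterion. *A multilinear equation is projective if and only if $\nabla^jS$ and $\nabla^j(wS)$, $0\le j\le N$, span a $\mathbb K$-space of dimension at most $N+1$.* The condition is necessary by (2.9). If it holds, the spans for $j\le0$, $j\le1,\dots,j\le N$ cannot increase strictly, since the first has dimension two. One of them is then stable under $\nabla$.

## 3. The Painlevé Property of Multilinear Equations

In this section we assume that $(w^{(N-1)})^2$ is present in (2.7), i.e. $s\ne0$. Then $S$ is irreducible and $\nu(S)=N-1$. Let $\mathcal O$ be the field of rational functions of $w,\dots,w^{(N-3)}$ over $\mathbb K$, and write

$$S=sy,\qquad y=w^{(N-2)}+R,\qquad s,R\in\mathcal O.$$

For $h\in\mathcal O$ we have $h'=\dot h+yh_*$, where $h_*=\partial h/\partial w^{(N-3)}$ and $\dot h\in\mathcal O$ is the value of $h'$ at $y=0$. (For $N=2$, $\mathcal O=\mathbb K$ and $h_*=0$.) Thus $R'$ is of degree at most one in $y$, and $R''-R_*y'$ of degree at most two. Equation (2.7) becomes

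$$yy''=\kappa y'^2+(\alpha_0+\alpha_1y)y'+\beta_0+\beta_1y+\beta_2y^2+\beta_3y^3 \tag{3.1}$$

with coefficients in $\mathcal O$. It is still of order $N$, since these coefficients involve $w$. We put

$$r=-\frac{N-1}{N+1}\,\alpha_0,\qquad \gamma_0=\beta_0-\frac{r^2}{N-1},\qquad \gamma_1=\beta_1+\alpha_1r-\dot r. \tag{3.2}$$

The definition of $r$ means that $2\kappa r+\alpha_0=r$. In terms of $\eta=y'-r$, equation (3.1) reads

$$y\eta'=\eta(r+\kappa\eta)+\gamma_0+\gamma_1y+\alpha_1y\eta+(\beta_2-r_*)y^2+\beta_3y^3. \tag{3.3}$$

We will prove that *the equation is projective if and only if*

$$\gamma_0=\gamma_1=0, \tag{3.4}$$

*and that for $N\ge7$ this is equivalent to the Painlevé property.*

Since $\partial w^{(N)}/\partial w^{(N-1)}=(2\kappa y'+\alpha_0)/y+\alpha_1-R_*$ and $N+2\kappa=(N+1)\kappa$, definition (2.8) gives

$$\mu=(r+\kappa\eta)/y+\mu_0,\qquad \mu_0\in\mathcal O[y].$$

Together with (3.3) this yields

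$$\begin{aligned}\nabla y&=(1-\kappa)\eta-\mu_0y,\\ \nabla\eta&=\gamma_0/y+\gamma_1+(\alpha_1-\mu_0)\eta+(\beta_2-r_*)y+\beta_3y^2.\end{aligned} \tag{3.5}$$

We also have the rule $\nabla(hP)=h'P+h\nabla P$.

Suppose first that the equation is projective. By (2.9), all the $\nabla^jS$ are polynomials. From (3.5),

$$\nabla^2S=(1-\kappa)s\,(\gamma_0/y+\gamma_1)+\pi\eta+\pi_0y,\qquad \pi,\pi_0\in\mathcal O[y],$$

so $\gamma_0=0$. The only term of $\nabla^3S$ that can have a pole at $y=0$ is then $(\kappa-1)s\gamma_1(r+\kappa\eta)/y$, so $\gamma_1=0$.

Suppose now that (3.4) holds. Let $U$ be the space of those $P\in\mathcal M_N$ which vanish for $y=\eta=0$. It has finite dimension and contains $S$ and $wS$. We first show that it is stable under $\nabla$.

By (2.5), an element $P$ of $U$ has degree at most one in $w^{(N-1)}$. So $P=\pi\eta+\pi_0y$ with $\pi,\pi_0\in\mathcal O[y]$. By (3.5), $\nabla P$ lies in $\mathcal O[y,\eta]$ and vanishes for $y=\eta=0$. Its denominator is thus free of $w^{(N-2)}$, and it also divides the irreducible polynomial $S$. Hence $\nabla P$ is a polynomial.

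To see that $\nabla P\in\mathcal M_N$, pass to $\tilde w=1/w$, which satisfies the multilinear equation $F^*=0$. We have

$$\tilde S=-\tilde w^{N-1}S,\qquad \frac{\partial\tilde w^{(N)}}{\partial\tilde w^{(N-1)}}=\frac{\partial w^{(N)}}{\partial w^{(N-1)}}+2N\frac{\tilde w'}{\tilde w}.$$

Therefore $\tilde\mu=\mu+N\tilde w'/\tilde w$, that is,

$$\tilde w^N\nabla P=\tilde\nabla(\tilde w^NP). \tag{3.6}$$

In terms of $\tilde w$ and its derivatives, the denominator on the left is a power of $\tilde w$, while that on the right divides $\tilde S$. But $\tilde w$ does not divide $\tilde S$, because $\nu(S)=N-1$. So (3.6) is a polynomial, and $\nabla U\subset U$.

By (2.10) the equation is now linearized. It remains to show that $\dim U\le N+1$. On a small disc, the solutions $P\in U$ of $\nabla P=0$ form a complex vector space of dimension $\dim U$. Choose a generic $z_0$ and initial data with $S\ne0$. If $\dim U>N+1$, one of these $P$ is nonzero at $z_0$ and vanishes at the chosen data to order at least two.

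Since $P/\lambda$ is constant on every solution, $P$ vanishes to the same order all along the chosen one. Moreover its leading Taylor form, evaluated on a solution $\phi$ of the variational equation, is a constant multiple of $\lambda$. Differentiating this form, if necessary, in the directions of fixed solutions of the variational equation, we obtain a nonzero quadratic form

$$H=\sum_{i,j=0}^{N-1}H_{ij}(z)\phi_i\phi_j,\qquad H_{ij}=H_{ji},\qquad \phi_i=\phi^{(i)}/i!,$$

such that $H'=\mu H$ for every $\phi$. The operators in (2.4) are homogeneous with constant coefficients, so they annihilate $H$ too:

$$\sum_{i+j=m}H_{ij}=0\qquad\text{for } m\ge N-1. \tag{3.7}$$

Let $m$ be the largest value of $i+j$ for which $H_{ij}\not\equiv0$. We have $\phi_i'=(i+1)\phi_{i+1}$ for $i<N-1$, while $\phi_{N-1}'$ is a combination of $\phi_0,\dots,\phi_{N-1}$. The terms with $i+j=m+1$ in $H'=\mu H$ give

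$$iH_{i-1,j}+jH_{i,j-1}=0,\qquad 0\le i,j\le N-1.$$

Hence $H_{i,m-i}=(-1)^i\,i!\,(m-i)!\,\chi$ with $\chi\not\equiv0$, and $m$ is even by symmetry. If $m\le N-2$, the equation with $i=0$ gives $\chi=0$. If $m\ge N-1$, we use

$$(m+2)\,i!\,(m-i)!=i!\,(m+1-i)!+(i+1)!\,(m-i)!$$

to telescope the sum (3.7). It equals

$$\chi\sum_{i=m-N+1}^{N-1}(-1)^i\,i!\,(m-i)!=\frac{2(-1)^{N-1}N!\,(m-N+1)!}{m+2}\,\chi,$$

and again $\chi=0$. This contradiction shows that $\dim U=N+1$, and the equation is projective.

We turn to the Painlevé property, in its classical sense: the general solution is single-valued in simply connected domains free of fixed singularities. Projective equations clearly have it. For the converse we use Painlevé's $\alpha$-method [21]. Suppose that a scaling with $z=z_0+\varepsilon Z$ gives a first-order system holomorphic at $\varepsilon=0$. By continuity, the solutions of the limit system must return to their initial values along any closed path on which they are regular. By differentiation with respect to the initial data, the same holds for its variational equations.

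In the three scalings below, $z,w,\dots,w^{(N-3)}$ have $Z$-derivatives of order $\varepsilon$. In the limit, the elements of $\mathcal O$ are therefore frozen at a generic point. The limit equations are the ones familiar from the second-order classification [21, Ch. XIV]. Let $N\ge7$.

Assume first that $\alpha_0$ and $\beta_0$ vanish identically, so that $r=\gamma_0=0$ and $\gamma_1=\beta_1$. With $y=\varepsilon^2Y$ the limit is

$$YY''=\kappa Y'^2+\beta_1Y.$$

If $\beta_1\ne0$ it has the solution $Y=\beta_1Z^2/(2-4\kappa)$, whose variational equation has the solutions $Z$ and $Z^{4\kappa}$. But $4\kappa=4+4/(N-1)$ is an integer only for $N=2,3,5$. So $\beta_1=0$ and (3.4) holds.

Otherwise we put $y=\varepsilon Y$ and $V=Y'$, and obtain

$$YV'=\kappa V^2+\alpha_0V+\beta_0=\kappa(V-r_1)(V-r_2),\qquad r_1\ne0. \tag{3.8}$$

Consider the solutions close to $Y=r_1Z$ on the circle $|Z|=1$. If $r_1=r_2$, one circuit changes $1/(V-r_1)$ by $-\kappa\oint dZ/Y$, which is close to $-2\pi i\kappa/r_1$. Hence $r_1\ne r_2$. The variation of $V$ is then $Z^{\rho_1}$, where

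$$\rho_1=\kappa(r_1-r_2)/r_1$$

must be a nonzero integer. Since $\kappa$ is not an integer, $r_2\ne0$. So $\rho_2=\kappa(r_2-r_1)/r_2$ is a nonzero integer as well, and

$$\frac1{\rho_1}+\frac1{\rho_2}=1-\frac1N. \tag{3.9}$$

The two indices cannot both be 2. If neither were 1, the left side would be at most $\frac12+\frac13$, which requires $N\le6$. So we may take $\rho_1=1$. This means $2\kappa r_1+\alpha_0=r_1$, i.e. $r_1=r$. Thus $r$ is a nonzero root of the quadratic in (3.8), and $\gamma_0=0$.

Finally, with $\theta=\eta/y$, equation (3.3) becomes

$$y'=r+y\theta,\qquad \theta'=\gamma_1/y+(\kappa-1)\theta^2+\alpha_1\theta+\beta_2-r_*+\beta_3y.$$

Putting $y=\varepsilon Y$ and leaving $\theta$ unscaled, we find the limit solution $Y=rZ$, $\theta=(\gamma_1/r)\log Z$. Hence $\gamma_1=0$, and the proof is complete.

The bound $N\ge7$ cannot be lowered. Consider the following equations, in which $y=w^{(N-2)}$.

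| $N$ | equation | $g_2$ | $g_3$ |
|---|---|---|---|
| 2 | $yy''=2y'^2-6y$ | $0$ | free |
| 3 | $yy''=\frac32(y'^2+1)$ | $0$ | $1/A^2$ |
| 4 | $yy''=\frac43(y'+1)(y'-2)$ | $2/A$ | $0$ |
| 5 | $yy''=\frac54y'^2+18y$ | $0$ | $1/A$ |
| 6 | $yy''=\frac65(y'+2)(y'-3)$ | $0$ | $1/(6A)$ |

They are multilinear, being combinations of $1$, $w_{N-2}$, $w_{N-1}$ and $w_{N-1}^2-w_Nw_{N-2}$, which belong to the basis (6.2) below. Let $\wp$ and $\zeta$ be the Weierstrass functions with the invariants shown. For $N=2$ the general solution is $w=1/\wp(z-z_0)$. In the other cases $\wp'^2=4\wp^3-g_2\wp-g_3$ shows that $y=A\wp^{(N-3)}(z-z_0)$, with $A$ and $z_0$ free. Then $w$ is $-A\zeta(z-z_0)$ plus an arbitrary polynomial of degree at most $N-3$. All five equations therefore have the Painlevé property. None is projective, since $\gamma_0\ne0$ for $N=3,4,6$ and $\gamma_1\ne0$ for $N=2,5$.

The assumption $s\ne0$ is also needed. The equation $(w'+w^2)^{(N-1)}=0$, from the family in [5], is multilinear because $w^{(i)}\in\mathcal M_{i+1}$. It integrates to a Riccati equation and so has the Painlevé property. Here $S=1$ and $\nabla=d/dz+2w/(N+1)$. Thus $\nabla^{N+1}S$ has degree $N+1$, which (2.9) forbids for a projective equation.

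## 4. Discrete Projective Systems

By a *multilinear mapping* we mean a sequence of equations

$$Q_n\equiv A_nx_nx_{n+N}+B_nx_n+C_nx_{n+N}+D_n=0,\qquad n\in\mathbb Z, \tag{4.1}$$

where $Q_n$ is an irreducible polynomial of degree exactly one in each of $x_n,\dots,x_{n+N}$. The dependence on $n$ is arbitrary. The coefficients $A_n,\dots,D_n$ are polynomials in the *intermediate* variables $x_{n+1},\dots,x_{n+N-1}$, without common factor. Any $N$ consecutive variables can serve as initial data, and they generate one and the same field $\mathcal K$ of rational functions.

In this section and the next, $\partial_m=\partial/\partial x_m$. A polynomial is called multilinear if its degree in each variable is at most one. The resultant of two such polynomials with respect to $x_m$ is $\{P,Q\}_m=P\partial_mQ-Q\partial_mP$. If $P$ does not involve $x_n$, direct expansion gives

$$\{\{P,Q_n\}_{n+N},Q_n\}_n=\Delta_nP,\qquad \Delta_n=B_nC_n-A_nD_n. \tag{4.2}$$

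Since $Q_n$ is irreducible, $\Delta_n\ne0$.

The mapping is *projective* if its general solution is $x_n=u_1(n)/u_{N+1}(n)$, where $u(n+1)=M_nu(n)$ and the $M_n$ are invertible matrices of size $N+1$. For this it suffices that *every $x_n$ be a ratio of two elements of one complex vector space $V\subset\mathcal K$ of dimension $N+1$.* Indeed, we then take for $u(n)$ a basis of $V$ whose first and last elements have ratio $x_n$, and $M_n$ is a change of basis. Note also that a space whose ratios include $N$ consecutive variables has dimension at least $N+1$, since these variables are algebraically independent.

For a projective mapping we have $x_n=a_nc/b_nc$, and we put

$$l_n=a_n-x_nb_n,\qquad [e]_n=\det(l_{n+1},\dots,l_{n+N},e).$$

As in (2.3), on the general solution $[e]_n=\lambda_n\,ec$ with $\lambda_n\ne0$. The determinant of $l_n,\dots,l_{n+N}$ is then a nonzero multilinear polynomial which vanishes on the solutions. So, up to a constant,

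$$Q_n=\det(l_n,\dots,l_{n+N}). \tag{4.3}$$

The three-term Plücker relation gives

$$\Delta_n=f_ng_n,\qquad f_n=\pm[b_{n+N}]_n,\qquad g_{n+1}=\pm[b_{n+1}]_n, \tag{4.4}$$

$$\{[e]_n,Q_n\}_{n+N}=\pm f_n\,[e]_{n-1}. \tag{4.5}$$

Factorizations such as (4.4) are classical. Al Ahmadieh and Vinzant [22] used them, for all pairs of variables and together with resultant identities, to decide when a single multilinear polynomial is a determinant. We use the same tools, but our problem is different: the determinants for different $n$ must be built from the same rows, and only one pair of variables is examined at each step.

Since $\partial_{n+N+1}Q_{n+1}=-[b_{n+N+1}]_n$, the denominators $\tau_n=b_nc$ satisfy, up to constant factors,

$$\frac{\tau_{n+N+1}}{\tau_{n+N}}=\frac{\partial_{n+N+1}Q_{n+1}}{f_n}. \tag{4.6}$$

For an arbitrary multilinear mapping, and any choice of divisors $f_n$ of $\Delta_n$, we use (4.6) to define $\tau_n\in\mathcal K$ up to a common factor. *The mapping is projective if and only if, for some such choice, the functions $\tau_m$ and $x_m\tau_m$, $n\le m\le n+N$, span a space of dimension at most $N+1$ for every $n$.* We have just seen that this is necessary. Conversely, $N$ consecutive values of $m$ already give dimension at least $N+1$. The spaces for $n$ and $n+1$ therefore coincide, and they provide $V$.

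## 5. Confinement and Linearization

We now show that this rank condition can be replaced by the examination of one singularity. Homographic changes of the individual $x_n$ preserve both the multilinear and the projective class. We make generic ones, so that $\Delta_n$ has degree two in each intermediate variable and the values $\phi_n$ below are not identically infinite.

From (4.1), $\partial x_{n+N}/\partial x_n=-\Delta_n/(A_nx_n+C_n)^2$. The singularities are thus given by the irreducible factors of $\Delta_n$. Let $f_n$ be one of them, and put $g_n=\Delta_n/f_n$. At a generic point of $f_n=0$, the polynomial $Q_n$ is nonzero and splits into a factor in $x_n$ and a factor in $x_{n+N}$. So $x_{n+N}$ takes a value $\phi_n$ independent of $x_n$, and the point $(x_{n+1},\dots,x_{n+N})$ falls on the irreducible variety

$$\Sigma_n:\qquad f_n=0,\qquad x_{n+N}=\phi_n. \tag{5.1}$$

We consider the conditions

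$$\begin{aligned}&\text{(i)}\quad Q_{n+1}=0\ \text{ on }\Sigma_n,\ \text{ for all } x_{n+N+1},\\ &\text{(ii)}\quad g_{n+1}=0\ \text{ on }\Sigma_n.\end{aligned} \tag{5.2}$$

The first says that $x_{n+N+1}$ takes the form $0/0$, which is the condition for confinement in one step used in [14]. It implies that $\Delta_{n+1}=f_{n+1}g_{n+1}$ vanishes on $\Sigma_n$. So (ii) is automatic unless $f_{n+1}$ vanishes there, i.e. unless the singularity reproduces itself at the next step.

We will prove that *if for every $n$ there is an irreducible factor $f_n$ of $\Delta_n$ which involves all the intermediate variables, and these factors satisfy (5.2), then the mapping is projective.*

Let $U_n$ be the space of multilinear polynomials in $x_{n+1},\dots,x_{n+N}$ which vanish on $\Sigma_n$. It contains $C_nx_{n+N}+D_n$ and $A_nx_{n+N}+B_n$, whose ratio in $\mathcal K$ is $-x_n$. For $P\in U_n$ put

$$\tilde P=\{P,Q_n\}_{n+N}/f_n. \tag{5.3}$$

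This is a polynomial, because $P$ and $Q_n$ have the common root $\phi_n$ when $f_n=0$. The resultant has degree at most one in $x_n$ and at most two in each intermediate variable, and $f_n$ involves all of the latter. So $\tilde P$ is multilinear in $x_n,\dots,x_{n+N-1}$. By (4.2),

$$\tilde P\,\partial_nQ_n-Q_n\,\partial_n\tilde P=g_nP.$$

On $\Sigma_{n-1}$, with $x_{n+N}$ arbitrary, (5.2) gives $Q_n=g_n=0$, and so $\tilde P\,\partial_nQ_n=0$.

If $\partial_nQ_n$ vanished there identically, $A_n,B_n,C_n,D_n$ would all vanish on $\Sigma_{n-1}$. But $f_{n-1}$ involves $x_n$, so forgetting $x_n$ projects $\Sigma_{n-1}$ onto a dense part of a hypersurface. The four coefficients would then have a common factor, which is excluded. Hence $\tilde P\in U_{n-1}$.

In $\mathcal K$, equation (5.3) reads $\tilde P=P\,\partial_{n+N}Q_n/f_n$. Choose nonzero $\lambda_n\in\mathcal K$ such that $\lambda_{n-1}=\lambda_n\,\partial_{n+N}Q_n/f_n$, and put $V_n=U_n/\lambda_n$. We have shown that

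$$V_n\subset V_{n-1}. \tag{5.4}$$

In particular every $x_m$ with $m\ge n$ is a ratio of elements of $V_n$, so $\dim V_n\ge N+1$.

Suppose that $\dim V_n>N+1$. At a generic point of the space of initial data, some nonzero element of $V_n$ then vanishes to order at least two. Let $H$ be its leading Taylor form. By (5.4), $H$ is multilinear in each of the coordinate systems $(dx_{k+1},\dots,dx_{k+N})$, $n-N\le k\le n$. Two consecutive systems are related by

$$dx_{k+N}=\sum_{j=k}^{k+N-1}c_j\,dx_j,\qquad c_j=-\frac{\partial_jQ_k}{\partial_{k+N}Q_k}\ne0. \tag{5.5}$$

Write $H=H_1\,dx_{k+N}+H_0$, with $H_0$ and $H_1$ multilinear in $dx_{k+1},\dots,dx_{k+N-1}$, and substitute (5.5). For $k<j<k+N$, the coefficient of $dx_j^2$ is $c_j\,\partial H_1/\partial(dx_j)$, and it must vanish. So $H_1$ is constant. Being homogeneous of positive degree, it is zero.

Thus $H$ does not involve $dx_{k+N}$, and it has the same expression in the preceding system. Taking $k=n,n-1,\dots,n-N+1$ in turn removes all the variables from $H$, which is absurd. Hence $\dim V_n=N+1$ for all $n$. By (5.4) these spaces coincide, and the mapping is projective. The proof is constructive, since $U_n$ and the linear map (5.3) are obtained by linear algebra.

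Conversely, take a projective mapping for which the $f_n$ of (4.4) are irreducible. On $\Sigma_n$ we have $Q_n=f_n=0$, while $\partial_{n+N}Q_n\ne0$ for generic $x_n$. By (4.5), every $[e]_n$ vanishes on $\Sigma_n$. This applies to $Q_{n+1}=[l_{n+N+1}]_n$ and to $g_{n+1}$, so (5.2) holds.

If every irreducible factor of $\Delta_n$ involves all the intermediate variables, the multilinear factor $f_n$ of (4.4) is necessarily irreducible. *For such mappings, the existence of factors satisfying (5.2) is therefore necessary and sufficient for projectivity.* For $N=2$ this covers all multilinear mappings, in agreement with [7,8]. For any $N$ it covers the generic projective mapping. Indeed $f_n$ and $g_n$ then reduce to determinants of size $N-1$ with generic rows $a_m-x_mb_m$, and these are irreducible because they specialize to $x_{n+1}\cdots x_{n+N-1}-1$.

Condition (ii) cannot be omitted. The Lyness mapping, written for the reciprocal variable, is

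$$x_nx_{n+2}(1+ax_{n+1})=x_{n+1},\qquad a\ne0,$$

with $\Delta_n=x_{n+1}(1+ax_{n+1})$. The factor $1+ax_{n+1}$ leads to $x_{n+2}=\infty$, $x_{n+3}=-1$ and violates (i). The factor $x_{n+1}$ leads to $x_{n+2}=0$, $x_{n+3}=0/0$, so it satisfies (i) and violates (ii). This mapping has a singularity confined in one step and, by the criterion above, is not projective.

## 6. Continuous Limits of Multilinear Mappings

It remains to justify the name given to the equations of Section 2. As in [14], we identify the discrete variable with the continuous one, $x_{n+i}=w(z+i\varepsilon)$, and let the coefficients of the mapping be Laurent series in $\varepsilon$ over $\mathbb K$. The continuous limit $F$ is the first nonzero coefficient in the expansion of $Q_n$. We will show that *these limits are exactly the nonzero elements of $\mathcal M_{N+1}$.*

Put $w=p/q$ and multiply $Q_n$ by $\prod_{i=0}^Nq(z+i\varepsilon)$. All the coefficients of the resulting series are differential polynomials in $p$ and $q$, and the first is $q^{N+1}F(p/q)$. So $F\in\mathcal M_{N+1}$.

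Next, the $2^{N+1}$ products of distinct factors $w(z+i\varepsilon)$, $0\le i\le N$, are linearly independent over the Laurent series in $\varepsilon$, since the factors are independent linear forms in the $w_j$. Their exterior product thus has a finite order in $\varepsilon$. If the constant terms of these series satisfy a linear relation, we replace one of the series involved by the corresponding combination divided by $\varepsilon$. This lowers the order of the exterior product by one. The process must stop, and it leaves $2^{N+1}$ independent limits, whose nonzero combinations are limits too.

Finally, we expand (2.6) with $k=N+1$ and $v=(w,1)$. The part of degree $d$ in $w$ is obtained by applying $\Phi$ to a fixed tensor multiplied by $\prod_{i\le d}w(z+t_i)$. The Cauchy and Jacobi–Trudi identities [20] give

$$\prod_{i=1}^dw(z+t_i)=\sum_\sigma W_\sigma\,s_\sigma(t_1,\dots,t_d),\qquad W_\sigma=\det\big(w_{\sigma_i-i+j}\big)_{1\le i,j\le d}, \tag{6.1}$$

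where $w_j=0$ for $j<0$. We saw in Section 2 that the terms with $\sigma_1>N+1-d$ are annihilated. So $\mathcal M_{N+1}$ lies in the span of

$$W_\sigma,\qquad N+1-d\ge\sigma_1\ge\dots\ge\sigma_d\ge0,\qquad 0\le d\le N+1. \tag{6.2}$$

There are $\sum_d\binom{N+1}d=2^{N+1}$ of these. They therefore form a basis of $\mathcal M_{N+1}$, and every nonzero element of this space is a limit. The value of the dimension is Reinhart's theorem [17], and related descriptions by Wronskians are given in [18,19].

In degree $d$, the term with the most derivatives has $\sigma_1=\dots=\sigma_d=N+1-d$. Up to sign, it is the Hankel determinant of $w_{N+2-2d},\dots,w_N$. It carries $d(N+1-d)$ derivatives, which explains the dominance of the middle degrees observed in [14]. For $N=3$, $d=2$, it is proportional to $w'w'''-\frac32w''^2$. For $N=5$, $d=3$, it is proportional to

$$w^{(5)}\Big(w'w'''-\tfrac32w''^2\Big)-\tfrac54w'(w^{(4)})^2+5w''w'''w^{(4)}-\tfrac{10}3w'''^3.$$

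Both agree with the expressions found there.

## 7. Conclusion

We have determined, at every order, which multilinear equations are projective. The continuous limits of multilinear mappings form a class with $2^{N+1}$ arbitrary coefficient functions. From order seven on, and in the presence of the term $(w^{(N-1)})^2$, its only members with the Painlevé property are the projective ones. They are singled out by the two conditions (3.4). In the discrete case the two conditions (5.2) play the same part, and they turn the confinement of one singularity into a proof of linearizability. Degenerate equations are decided by the rank criteria of Sections 2 and 4.

We have not classified the non-projective equations with the Painlevé property, which exist for $N\le6$ and, when $s=0$, at all orders. Nor have we treated mappings whose singularities need more than one step to confine. It would be interesting to know whether the threshold $N=7$ has a counterpart for them.

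## References

[1] P. Painlevé, Acta Math. 25 (1902) 1.

[2] B. Gambier, Acta Math. 33 (1910) 1.

[3] J. Chazy, Acta Math. 34 (1911) 317.

[4] C.M. Cosgrove, Stud. Appl. Math. 104 (2000) 1; 116 (2006) 321.

[5] S. Sobolevsky, *Painlevé classification of polynomial ordinary differential equations of arbitrary order and second degree*, arXiv:1410.2649.

[6] B. Grammaticos, A. Ramani and V. Papageorgiou, Phys. Rev. Lett. 67 (1991) 1825.

[7] A. Ramani, B. Grammaticos and G. Karra, Physica A 181 (1992) 115.

[8] A. Ramani, B. Grammaticos, K.M. Tamizhmani and S. Lafortune, *Again, linearizable mappings*, arXiv:solv-int/9804012.

[9] J. Diller and C. Favre, Amer. J. Math. 123 (2001) 1135.

[10] R. Willox, T. Mase, A. Ramani and B. Grammaticos, *Singularities and growth of higher order discrete equations*, arXiv:2403.14329.

[11] R.L. Anderson, J. Harnad and P. Winternitz, Physica D 4 (1982) 164.

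[12] B. Grammaticos, A. Ramani and P. Winternitz, Phys. Lett. A 245 (1998) 382.

[13] J. de Lucas and A.M. Grundland, *A Lie systems approach to the Riccati hierarchy and partial differential equations*, arXiv:1612.00256.

[14] S. Lafortune, B. Grammaticos and A. Ramani, *Discrete and continuous linearizable equations*, arXiv:solv-int/9812024.

[15] P. Painlevé, C. R. Acad. Sci. (Paris) 130 (1900) 1112.

[16] E. Vessiot, Ann. Fac. Sci. Toulouse (1) 9 (1895) F1.

[17] G.M. Reinhart, J. Symbolic Comput. 28 (1999) 611.

[18] A. Etesse, arXiv:2302.02634 and arXiv:2410.17946.

[19] R. Ait El Manssour and G. Pogudin, *Wronskians form the inverse system of the arcs of a double point*, arXiv:2405.08964.

[20] I.G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford University Press, 1995, Ch. I.

[21] E.L. Ince, *Ordinary differential equations*, Dover, New York, 1956.

[22] A. Al Ahmadieh and C. Vinzant, *Determinantal representations and the image of the principal minor map*, arXiv:2205.05267.
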